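# Sharp square-energy bounds for connected graphs with more edges than vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Tang and Zhang proved that every connected graph on $n$ vertices satisfies $\min\{s^+,s^-\}\ge n-1$. We prove that every connected graph with at least $n+1$ edges satisfies $s^+\ge n+5-2\sqrt5$. If the graph is also triangle-free, then $s^-\ge n+3-2\sec(\pi/7)$. Both constants are best possible. The first bound proves, in a stronger form, the conjecture of Akbari, Kumar, Mohar, Pragada and Zhang that $s^+\ge n$ for these graphs. It also completes the classification of the connected graphs with $s^+\le n$.

## 1. Introduction

For a real symmetric matrix $B$, let $s^+(B)$ and $s^-(B)$ be the sums of the squares of its positive and of its negative eigenvalues. For a finite simple graph $G$ with adjacency matrix $A$, put $s^\pm(G)=s^\pm(A)$. We write $n$ and $m$ for the numbers of vertices and edges. If $G$ is connected, $c=c(G)=m-n+1$ is its cyclomatic number.

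### Previous results

Liu, Tang and Zhang [7] proved the conjecture of Elphick, Farber, Goldberg and Wocjan [4] that every connected graph satisfies
$$\min\{s^+(G),s^-(G)\}\ge n-1.$$
Hu, Liu and Wang [6] determined the equality cases, and Hu and Han [5] extended the bound to signed graphs.

Akbari, Kumar, Mohar, Pragada and Zhang [3, Conjecture 1.2] proposed the following strengthening, and proved it for claw-free graphs and for graphs of diameter two.

> **Conjecture.** If $G$ is connected and $m\ge n+1$, then $s^+(G)\ge n$.

The strongest results towards it that we know of are due to Akbari, Hu and Liu.

* If $G$ is 2-connected and not a cycle, then $s^+(G)\ge n$ [1], and in fact $s^+(G)>n+1/9$ [2]. If $G$ is also triangle-free, then $s^-(G)>n$ [1].
* If $G$ is connected, has minimum degree at least two and is not a cycle, then $s^+(G)\ge n$ [2].

The conjecture does not follow by deleting leaves, because adding a leaf can increase $s^+$ by less than $1$. This already happens for the triangle.

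For a unicyclic graph whose cycle has odd length $k$, Ning and Zeng [8] proved that $s^+>n$ if $k\equiv3\pmod 4$ and $s^+<n$ if $k\equiv1\pmod4$. From their formula, the bound $s^+\ge n+2-\sqrt5$ for all unicyclic graphs is deduced in [2].

### New results

**Theorem 1.** *Let $G$ be a connected graph with $m\ge n+1$.*

1. *$s^+(G)\ge n+5-2\sqrt5=n+0.5278\ldots$*
2. *If $G$ is triangle-free, then $s^-(G)\ge n+3-2\sec(\pi/7)=n+0.7801\ldots$*

*Neither constant can be increased.*

Thus we remove the hypotheses of 2-connectivity and minimum degree, and replace the conjectured bound by the optimal one. Part 2 needs some hypothesis: we show in Section 6 that, for every fixed $c$, the infimum of $s^-(G)-n$ over connected graphs is $-1$.

Bipartite graphs satisfy $s^+=m$. So Theorem 1 and the theorem of Ning and Zeng give the following classification.

**Corollary 2.** *A connected graph satisfies $s^+<n$ if and only if it is a tree or a unicyclic graph whose cycle has length $1\bmod 4$. It satisfies $s^+=n$ if and only if it is bipartite and unicyclic. In particular, every connected graph containing a triangle satisfies $s^+>n$.*

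The description of the case $s^+=n$ was also conjectured in [3].

We prove both parts of Theorem 1 at once, using signed graphs. A signed graph has a symmetric adjacency matrix $A$ with zero diagonal and entries in $\{0,\pm1\}$. The sign $\operatorname{sgn}C$ of a cycle is the product of its edge signs. Call a cycle $C$ **bad** if its length $k$ is odd and $\operatorname{sgn}C=(-1)^{(k-1)/2}$. For odd $g\ge3$, put
$$\varepsilon_g=\sec(\pi/g)-1 .$$

**Theorem 3.** *Let $g\ge5$ be odd, and let $G$ be a connected signed graph with no bad cycle of length less than $g$. Then*
$$s^+(G)\ge n-1+(1-\varepsilon_g)\min\{c,2\}.$$

If all edges are positive, no triangle is bad. Since $\varepsilon_5=\sqrt5-2$, the case $g=5$ gives the first inequality of Theorem 1. If all edges are negative, the bad cycles are those of length $3\bmod4$, so the case $g=7$ gives the second.

### Method

We define a lower bound $\rho(G)$ for $s^+(G)$. Unlike $s^+$, it grows by at least one per new vertex when any connected graph is attached at a vertex (Lemma 6). It also behaves well under averaging over vertex deletions, and it can be estimated by the argument of a determinant (Lemma 7). These properties reduce Theorem 3 to three families of graphs, which we treat by counting matchings.

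Several ingredients come from earlier work. The variational formula (1) was applied to square energies by Zhang [9], and a different gluing lemma based on it appears in [3]. Correlation matrices and averaging over vertex deletions are used in [7]. The Coulson-type integral (3), together with matching polynomials, was applied to unicyclic graphs in [8] and [2].

The only non-elementary result used in the proof of Theorem 3 is the following.

**Theorem A** ([7, Theorem 2.1]). *Let $F$ be a connected graph and put $q(F)=2|E(F)|-|V(F)|+1$. If $M$ is a positive semidefinite, entrywise nonnegative matrix indexed by $V(F)$, then*
$$4\Big(\sum_{uv\in E(F)}\sqrt{M_{uv}}\Big)^2\le q(F)\,\mathbf 1^{\top}M\mathbf 1 .$$

From now on all graphs are signed. For a subgraph $H$ of $G$, we write $G-H$ for $G-V(H)$. For symmetric matrices, $\langle X,Y\rangle=\operatorname{tr}XY$, and $\|\cdot\|$ is the Frobenius norm. For real $y$, put $y^+=\max\{y,0\}$.

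## 2. A relaxation of positive square energy

Let $B=B_+-B_-$ be the decomposition of a symmetric matrix into its positive and negative spectral parts. If $Y\succeq0$, then $\langle B_+,Y-B_-\rangle\ge0$. Hence
$$s^+(B)=\min_{Y\succeq0}\|B+Y\|^2,\tag{1}$$
and the minimum is attained at $Y=B_-$.

A **configuration** on $G$ assigns to each vertex $v$ a real vector $x_v$ and two symmetric matrices
$$Q_v\succeq x_vx_v^{\top},\qquad R_v\succeq0,$$
all in a common finite dimension. Put $Z_v=Q_v+R_v$ and $D_v=Q_v-R_v$, and define
$$\mathcal E_{vv}=\|D_v\|^2,\qquad 
\mathcal E_{uv}=\langle Z_u,Z_v\rangle+2A_{uv}\langle x_u,x_v\rangle+A_{uv}^2\quad(u\ne v).$$
The **energy** of the configuration is $\mathcal E=\sum_{u,v}\mathcal E_{uv}$, summed over ordered pairs. Let $\rho(G)$ be the infimum of the energies of all configurations on $G$.

For $u\neq v$ we have $\langle Z_u,Z_v\rangle\ge\langle Q_u,Q_v\rangle\ge\langle x_u,x_v\rangle^2$. So every $\mathcal E_{uv}$ is nonnegative.

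**Lemma 4.** *We have $s^+(G)\ge\rho(G)$. If $n\ge 2$, then $(n-1)\rho(G)\ge\sum_v\rho(G-v)$.*

*Proof.* Take vectors $x_v$ with Gram matrix $A_-$, and set $Q_v=x_vx_v^\top$ and $R_v=0$. The energy is $\|A+A_-\|^2=s^+(G)$.

For the second claim, restrict any configuration to each of the graphs $G-v$ and add the energies. Each nonnegative term $\mathcal E_{uw}$ is counted at most $n-1$ times. ∎

The next lemma is the dual form of Theorem A. It is described in the introduction of [7], and we include a proof. A *correlation matrix* is a positive semidefinite matrix with unit diagonal.

**Lemma 5.** *Every connected graph $F$ has a correlation matrix $\Gamma$ with $\Gamma_{uv}<1$ on edges and*
$$\Phi(\Gamma):=\sum_{uv\in E(F)}\frac2{1-\Gamma_{uv}}\le q(F).$$

*Proof.* We may assume that $F$ has an edge. The function $\Phi$, with values in $(0,\infty]$, attains a finite minimum on the compact set of correlation matrices. Let $\Gamma$ be a minimizer. Define $M_{uv}=(1-\Gamma_{uv})^{-2}$ on edges, $M_{uv}=0$ on non-edges, and $M_{vv}=-\sum_{u\sim v}M_{uv}\Gamma_{uv}$.

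Fix a real vector $a$. For small $s\ge0$, put $T_s=\operatorname{diag}\big(\sqrt{1-sa_u^2}\big)$. Then $T_s\Gamma T_s+saa^\top$ is a correlation matrix. The derivative of $\Phi$ along this curve at $s=0$ is
$$\sum_{uv\in E(F)}M_{uv}\big(2a_ua_v-\Gamma_{uv}(a_u^2+a_v^2)\big)=a^\top Ma .$$
By minimality it is nonnegative, so $M\succeq0$. In particular the diagonal of $M$ is nonnegative, and Theorem A applies. Both $\mathbf 1^\top M\mathbf 1$ and $2\sum_{uv\in E(F)}\sqrt{M_{uv}}$ equal $\Phi(\Gamma)$. Hence $\Phi(\Gamma)^2\le q(F)\Phi(\Gamma)$. ∎

**Lemma 6.** *Suppose $G=H\cup F$, where $H$ and $F$ share exactly one vertex $z$ and $F$ is connected. Then*
$$\rho(G)\ge\rho(H)+|V(F)|-1 .$$

*Proof.* Fix a configuration on $G$, and let $\Gamma$ be given by Lemma 5 for $F$. For distinct $u,v\in V(F)$,
$$\begin{aligned}
\langle Z_u,Z_v\rangle-\Gamma_{uv}\langle D_u,D_v\rangle
&=(1-\Gamma_{uv})\big(\langle Q_u,Q_v\rangle+\langle R_u,R_v\rangle\big)\\
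&\quad+(1+\Gamma_{uv})\big(\langle Q_u,R_v\rangle+\langle R_u,Q_v\rangle\big)\\
&\ge(1-\Gamma_{uv})\langle x_u,x_v\rangle^2 .
\end{aligned}$$
So $\mathcal E_{uv}-\Gamma_{uv}\langle D_u,D_v\rangle$ is nonnegative on non-edges. On edges, completing the square shows that it is at least $1-1/(1-\Gamma_{uv})$.

Put $\gamma_u=\Gamma_{uz}$. Then $\Gamma-\gamma\gamma^\top\succeq0$, by taking the Schur complement at $z$. The Gram matrix of the $D_u$ is also positive semidefinite. Therefore
$$\begin{aligned}
\sum_{u,v\in V(F)}\mathcal E_{uv}
&\ge 2|E(F)|-\Phi(\Gamma)+\sum_{u,v\in V(F)}\Gamma_{uv}\langle D_u,D_v\rangle\\
&\ge|V(F)|-1+\Big\|\sum_{u\in V(F)}\gamma_uD_u\Big\|^2 .
\end{aligned}\tag{2}$$

Restrict the configuration to $H$, and replace $Q_z$ and $R_z$ by
$$Q_z'=\sum_{u\in V(F)}\Big(\frac{1+\gamma_u}2Q_u+\frac{1-\gamma_u}2R_u\Big),\qquad
R_z'=\sum_{u\in V(F)}\Big(\frac{1-\gamma_u}2Q_u+\frac{1+\gamma_u}2R_u\Big).$$
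This is a configuration on $H$, because $|\gamma_u|\le1$ and $\gamma_z=1$. It has $Z_z'=\sum_{u\in V(F)} Z_u$ and $D_z'=\sum_{u\in V(F)}\gamma_uD_u$.

The last term of (2) is thus $\mathcal E'_{zz}$. No edge joins $H-z$ to $F-z$, so $\mathcal E'_{wz}=\sum_{u\in V(F)}\mathcal E_{wu}$ for every vertex $w$ of $H-z$. The terms inside $H-z$ are unchanged. Hence $\mathcal E\ge\mathcal E'+|V(F)|-1$. ∎

## 3. Bounding the relaxation by a phase

Give the vertices of $G$ positive weights $r=(r_v)$. Subgraphs inherit these weights. Define
$$\Delta(G)=\det\big(\operatorname{diag}(r)+iA\big),\qquad 
\varphi(G)=\sum_j\arctan\lambda_j,$$
where the $\lambda_j$ are the eigenvalues of the matrix $\big(A_{uv}/\sqrt{r_ur_v}\big)$. For the graph with no vertices, $\Delta=1$ and $\varphi=0$.

The **phase** $\varphi(G)$ is an argument of the nonzero complex number $\Delta(G)$. It is continuous in $r$ and tends to $0$ as $\min_v r_v\to\infty$. It vanishes on bipartite graphs, by symmetry of the spectrum.

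For a function $f$ on $(0,\infty)$, write
$$\mathcal I(f)=\frac2\pi\int_0^\infty t f(t)\,dt .$$
Direct integration gives $\int_0^\infty(\lambda-t\arctan(\lambda/t))\,dt=\frac\pi4\lambda|\lambda|$. So every symmetric matrix $B$ with trace zero satisfies
$$s^+(B)=\tfrac12\|B\|^2-\mathcal I(\psi_B),\qquad \psi_B(t)=\sum_j\arctan\frac{\lambda_j(B)}t .\tag{3}$$

**Lemma 7.** *Let $f\ge0$ be continuous. Suppose that, for every $t>0$, we have $\varphi(G)\le f(t)$ whenever all weights are at least $t$. Then $\rho(G)\ge m-\mathcal I(f)$.*

*Proof.* Fix a configuration. Choose pairwise disjoint finite index sets $S_v^+,S_v^-$ and vectors $y_a$ such that $v\in S_v^+$, $y_v=x_v$, and
$$Q_v=\sum_{a\in S_v^+}y_ay_a^\top,\qquad R_v=\sum_{a\in S_v^-}y_ay_a^\top .$$
Put $S_v=S_v^+\cup S_v^-$, and let $Y$ be the Gram matrix of all the $y_a$. Define
$$W_{ab}=W_{ba}=-2Y_{ab}\qquad(a\in S_v^+,\ b\in S_v^-,\ v\in V(G)),$$
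and let all other entries of $W$ be zero. Extend $A$ by zeros and put $B=A+W$. Then $\operatorname{tr}B=0$ and $\|B\|^2=2m+\|W\|^2$.

For $u\ne v$, the $S_u\times S_v$ block of $B+Y$ has squared norm $\mathcal E_{uv}$. The $S_v\times S_v$ block agrees with that of $Y$ up to the signs of its entries. So its squared norm is $\|Z_v\|^2=\mathcal E_{vv}+4\langle Q_v,R_v\rangle$. Also $\|W\|^2=8\sum_v\langle Q_v,R_v\rangle$. By (1) and (3),
$$\mathcal E=\|B+Y\|^2-\tfrac12\|W\|^2\ge s^+(B)-\tfrac12\|W\|^2=m-\mathcal I(\psi_B).$$

It remains to show that $\psi_B(t)\le f(t)$. Let $W_v$ be the principal submatrix of $W$ on $S_v\setminus\{v\}$. Let $h_v$ be column $v$ of $W$, restricted to the same set. The matrix $W_v$ is bipartite, so $\det(tI+iW_v)>0$. The vector $h_v$ is supported on one side of the bipartition, and $(tI+iW_v)^{-1}=(tI-iW_v)(t^2I+W_v^2)^{-1}$. Hence
$$r_v(t):=t+h_v^\top(tI+iW_v)^{-1}h_v=t+t\,h_v^\top(t^2I+W_v^2)^{-1}h_v$$
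is real and at least $t$. Taking a Schur complement gives
$$\det(tI+iB)=\det\big(\operatorname{diag}(r(t))+iA\big)\prod_v\det(tI+iW_v).$$
Thus $\psi_B(t)$ is congruent modulo $2\pi$ to the phase of $G$ with weights $r(t)$. Both are continuous in $t$ and tend to $0$ as $t\to\infty$, so they are equal. Therefore $\psi_B(t)\le f(t)$. ∎

## 4. Three phase estimates

Throughout this section, $t>0$ and all weights are at least $t$.

### Deleting a vertex

Let $v$ have degree $d$. Let $h$ be column $v$ of $A$ with its diagonal entry removed, and let $T$ be $\operatorname{diag}(r)+iA$ with row and column $v$ removed. Put $\zeta=h^\top T^{-1}h$.

With $y=T^{-1}h$, we have $\zeta=y^*T^*y$. So $t|y|^2\le\operatorname{Re}\zeta\le|\zeta|\le|h||y|$, and hence $|y|\le|h|/t$. Together with the Schur complement formula, this gives
$$\frac{\Delta(G)}{\Delta(G-v)}=r_v+\zeta,\qquad \operatorname{Re}\zeta\ge0,\qquad|\zeta|\le \frac dt .\tag{4}$$
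Moreover,
$$\varphi(G)=\varphi(G-v)+\operatorname{Arg}(r_v+\zeta),\tag{5}$$
where the last term lies in $(-\pi/2,\pi/2)$. Indeed, the two sides agree modulo $2\pi$, are continuous in $r$, and tend to $0$ as $\min_u r_u\to\infty$. In particular,
$$|\varphi(G)|<\pi/2\ \text{ and }\ \operatorname{Re}\Delta(G)>0\quad\text{if deleting at most one vertex leaves a forest.}\tag{6}$$

### Matchings

The weight of a matching of a graph $H$ is the product of the weights of the vertices it leaves uncovered. Let $\mu(H)$ be the total weight of all matchings of $H$. For any subgraph $F$ of $H$, not necessarily induced,
$$\mu(H)\ge\mu(F)\,\mu(H-F).$$
Expanding the determinant over permutations gives the Sachs formula
$$\Delta(H)=\sum_{\mathcal C}\mu\big(H-V(\mathcal C)\big)\prod_{C\in\mathcal C}w(C),\qquad w(C)=-2(-i)^{|C|}\operatorname{sgn}C .\tag{7}$$
Here $\mathcal C$ runs over the families of vertex-disjoint cycles, including the empty family. We have $w(C)=2i$ for bad cycles, $w(C)=-2i$ for the other odd cycles, and $w(C)=\pm2$ for even cycles.

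An even cycle has exactly two perfect matchings. So (7) has the following consequence.

**(R)** *Suppose $H$ has no two disjoint cycles and at most one even cycle. Then $\operatorname{Re}\Delta(H)$ is the total weight of the matchings of $H$, counted with nonnegative multiplicities. A matching containing a perfect matching of an even cycle $C_0$ has multiplicity $1+w(C_0)/2\in\{0,2\}$. Every other matching has multiplicity $1$.*

When all weights equal $t$, let $p_k$ and $L_k$ be the values of $\mu$ on the path and the cycle with $k$ vertices. Then
$$p_0=1,\qquad p_1=t,\qquad p_{k}=tp_{k-1}+p_{k-2},\qquad L_k=p_k+p_{k-2}.$$
Hence $p_{k+2}\ge p_k$, $L_{k+2}\ge L_k$ and $p_k\ge L_k/2$. For weights at least $t$, the numbers $p_k$ and $L_k$ are lower bounds for the corresponding values of $\mu$.

For odd $g\ge3$, put
$$\theta_g(t)=\arctan\frac2{L_g(t)} .$$
By (6) and (7), this is the phase of a bad $g$-cycle with all weights equal to $t$. The positive eigenvalues of that cycle are $2\cos(k\pi/g)$, where $k$ runs from $-(g-1)/2$ to $(g-1)/2$ in steps of $2$. Their squares sum to $g+1-\sec(\pi/g)$; see also [3, Proposition 9.1]. So (3) gives
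$$\mathcal I(\theta_g)=\varepsilon_g .\tag{8}$$

**For the rest of this section, $g\ge5$ is odd and $G$ has no bad cycle of length less than $g$.** We write $L=L_g(t)$ and $\theta=\theta_g(t)$.

**Lemma 8.** *Suppose every 2-connected block of $G$ is a cycle, and $G$ has $k$ cycles. Then $\varphi(G)\le k\theta$. Here $G$ need not be connected.*

*Proof.* We induct on $n$, for all weights at least $t$ simultaneously. The phase is additive over components, and it vanishes if $n\le 2$. If $G$ is a cycle, then $\Delta(G)=\mu(G)+w(G)$. By (6), its phase is at most $\theta$ if it is bad and at most $0$ otherwise.

It remains to treat a connected graph with a cut vertex $z$. Write $G=G_1\cup G_2$, where $G_1$ and $G_2$ are smaller graphs sharing only $z$. Let $\zeta_j$ be the quantity $\zeta$ of (4) for the vertex $z$ in $G_j$. The corresponding quantity for $G$ is $\zeta_1+\zeta_2$.

Put $x=r_z+\operatorname{Re}\zeta_1+\operatorname{Re}\zeta_2$ and $y_j=\operatorname{Im}\zeta_j$. The function $\arctan$ is increasing, and it is subadditive on $[0,\infty)$. So (5) gives
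$$\varphi(G)\le\sum_{j=1}^2\Big(\varphi(G_j-z)+\arctan\frac{y_j^+}x\Big).$$
If $y_j\le0$, the $j$th summand is $\varphi(G_j-z)$. Otherwise it is the phase of $G_j$ with the weight of $z$ increased to $r_z+\operatorname{Re}\zeta_{3-j}$. In either case, induction bounds it by $\theta$ times the number of cycles of $G_j$. ∎

A *theta graph* is the union of three internally disjoint paths with the same two ends, called its branch vertices.

**Lemma 9.** *If $G$ is a theta graph, then $\varphi(G)\le2\theta$.*

*Proof.* We may assume that $G$ is not bipartite. Name the three paths so that $C_0=P_1\cup P_2$ is even and $C_j=P_j\cup P_3$ is odd for $j=1,2$. By (7),
$$\operatorname{Im}\Delta(G)\le2\sum_{j:\ C_j\text{ bad}}\mu(G-C_j).$$
We show that $\operatorname{Im}\Delta(G)\le(4/L)\operatorname{Re}\Delta(G)$. By (6), this gives $\varphi(G)\le\arctan(4/L)\le2\theta$.

*Case 1: $w(C_0)=2$, or $P_1$ and $P_2$ have even length.* Suppose $C_1$ is bad. Consider the unions of a matching of $C_1$ with a matching of $G-C_1$. They contain no end edge of $P_2$. If $P_2$ has even length, it has an odd number of interior vertices, so none of these unions contains a perfect matching of $C_0$.

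Under either hypothesis, therefore, all these unions have multiplicity at least $1$ in (R). Thus $\operatorname{Re}\Delta(G)\ge L\,\mu(G-C_1)$. The same holds for $C_2$ if it is bad, and the claim follows.

*Case 2: $w(C_0)=-2$, and $P_1$ and $P_2$ have odd length.* Now $P_3$ has even length, so the definition of $w$ gives $w(C_1)w(C_2)=-2w(C_0)=4$. Hence exactly one of $C_1,C_2$ is bad, say $C_1$.

Let $e$ be the edge of $P_1$ at a branch vertex $u$. The union of a matching of the path $C_1-e$ with a matching of $G-C_1$ contains no edge of $C_0$ at $u$. So it has multiplicity $1$ in (R). Therefore
$$\operatorname{Re}\Delta(G)\ge p_g\,\mu(G-C_1)\ge\tfrac L2\,\mu(G-C_1),$$
and the claim follows again. ∎

Put $\kappa=2\sqrt2$ if $g=5$, and $\kappa=4$ if $g\ge7$.

**Lemma 10.** *Let $G$ be connected with $c\ge3$. Suppose that, for some vertex $v$, the graph $U=G-v$ is connected and has at most one cycle. Then*
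$$\varphi(G)\le\theta+\arctan\frac K{t^4},\qquad\text{where } K=\frac{2\lfloor c^2/2\rfloor}{\kappa}.$$

*Proof.* Write $\Delta(U)=a+ib$. By (6), $a>0$. If $U$ has a cycle, call it $C_0$.

**Step 1: two numerical bounds.** We claim that
$$L\ge3\kappa t^2,\qquad\text{and}\qquad p_jp_k\ge\kappa t^3\ \text{ if } j,k\ge1\text{ and } j+k\ge g-1\text{ is even}.\tag{9}$$
The first bound follows from $L_5\ge5t^3+5t\ge10t^2$ and $L_7\ge7t^3+7t\ge14t^2$.

For the second, use $p_{k+2}\ge p_k$ to reduce to $j+k=4$ if $g=5$, and to $j+k=6$ if $g\ge7$. Both $p_1p_3$ and $p_2^2$ are at least $t^4+2t^2\ge2\sqrt2\,t^3$. Each of $p_1p_5$, $p_2p_4$ and $p_3^2$ is at least $4t^4+t^2\ge4t^3$.

**Step 2: deleting a path.** Let $P$ be a path in $U$ whose number of vertices is even and at least $g-1$. We claim that
$$\operatorname{Re}\Delta(U-P)\le\frac a{\kappa t^3}.\tag{10}$$
If $P$ meets $C_0$, their intersection is a path. If that intersection has an edge, let $e$ be one of its end edges. In all other cases, let $e$ be any edge of $P$.

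Let $M_1$ be a matching of $P-e$ and $M_2$ a matching of $U-P$. Then the multiplicity in (R) of $M_1\cup M_2$ in $U$ equals that of $M_2$ in $U-P$. This is clear if $P$ meets no cycle. If $P$ meets $C_0$, then an end of $P\cap C_0$ is covered by no edge of $C_0$ in $M_1\cup M_2$, so both multiplicities are $1$.

Hence $a\ge\mu(P-e)\operatorname{Re}\Delta(U-P)$, and (9) gives (10).

**Step 3: the imaginary part.** We claim that
$$\operatorname{Im}\Delta(G)\le r_vb^++\frac{aK}{t^3}.\tag{11}$$
The graph $G$ has no three disjoint cycles. So each imaginary term of (7) contains exactly one odd cycle, and
$$\operatorname{Im}\Delta(G)=\sum_{C\text{ odd}}\operatorname{Im}w(C)\cdot\operatorname{Re}\Delta(G-C).$$
Each graph $G-C$ becomes a forest after deleting at most one vertex. By (6), only bad cycles contribute positively. By (10), applied to $P=C-v$, each bad cycle through $v$ contributes at most $2a/(\kappa t^3)$.

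We count the odd cycles through $v$ according to the two neighbours of $v$ that they use.

* If $U$ is a tree, then $v$ has degree $c+1$. The two neighbours must lie in opposite colour classes of $U$. So there are at most $\lfloor(c+1)^2/4\rfloor\le\lfloor c^2/2\rfloor$ such cycles.
* If $C_0$ is even, then $v$ has degree $c$. The graph $U$ is bipartite, and any two of its vertices are joined by at most two paths. So there are at most $2\lfloor c^2/4\rfloor\le\lfloor c^2/2\rfloor$ such cycles.
* If $C_0$ is odd, then $v$ has degree $c$. Two distinct paths of $U$ with the same ends have opposite parities. So there are at most $\binom c2$ such cycles.

This proves (11) unless $C_0$ is bad. In that case $b=2\mu(U-C_0)=2\Delta(U-C_0)$ and $a=\mu(U)\ge Lb/2$. By (4) and (9), the contribution of $C_0$ is
$$2\operatorname{Re}\Delta(G-C_0)\le\Big(r_v+\frac ct\Big)b\le r_vb+\frac c3\cdot\frac{2a}{\kappa t^3}.$$
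Since $\binom c2+c/3\le\lfloor c^2/2\rfloor$ for $c\ge3$, inequality (11) holds in this case too.

**Step 4: the phase.** Write $\Delta(G)=(a+ib)(x+iy)$. By (4) and (5),
$$x\ge r_v\ge t,\qquad \varphi(G)=\varphi(U)+\arctan(y/x).$$

Suppose $b\ge0$. Then (11) gives $ay=\operatorname{Im}\Delta(G)-bx\le aK/t^3$, so $y/x\le K/t^4$. Lemma 8 gives $\varphi(U)\le\theta$, and the result follows.

Suppose $b<0$. Then $\varphi(U)<0$ by (6), so $\varphi(G)<\pi/2$. We may assume that $\varphi(G)>0$, which forces $y>0$. Then $\operatorname{Re}\Delta(G)=ax-by\ge at$. Now (11) gives $\tan\varphi(G)\le K/t^4$. ∎

## 5. Proof of Theorem 3

Write $\varepsilon=\varepsilon_g$, so that $0<\varepsilon\le\sqrt5-2$. By Lemma 4, it suffices to prove
$$\rho(G)\ge n-1+(1-\varepsilon)\min\{c,2\}.\tag{12}$$
We induct on $n$. The hypothesis on bad cycles passes to subgraphs.

If every 2-connected block of $G$ is a cycle, then Lemmas 7 and 8, with (8), give
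$$\rho(G)\ge m-c\varepsilon=n-1+(1-\varepsilon)c .$$
So assume that some 2-connected block $H$ is not a cycle. Then $c\ge c(H)\ge2$, and we must show that $\rho(G)\ge n+1-2\varepsilon$.

**Case 1: $G\ne H$.** The graph $G$ is obtained from $H$ by attaching the other blocks one at a time, each at a single vertex. Lemma 6 and induction give
$$\rho(G)\ge\rho(H)+n-|V(H)|\ge n+1-2\varepsilon .$$

In the remaining cases $G$ is 2-connected, so every $G-v$ is connected.

**Case 2: $c=2$.** Then $G$ is a theta graph. Lemmas 7 and 9, with (8), give $\rho(G)\ge m-2\varepsilon=n+1-2\varepsilon$.

**Case 3: $c\ge3$, and $c(G-v)\le1$ for some $v$.** The substitution $t^2=\sqrt K\,s$ gives
$$\mathcal I\big(\arctan(K/t^4)\big)=\frac{\sqrt K}\pi\int_0^\infty\arctan(s^{-2})\,ds=\sqrt{K/2}.$$
By Lemmas 7 and 10,
$$\rho(G)\ge n-1+c-\varepsilon-\sqrt{\lfloor c^2/2\rfloor/\kappa}.$$
It suffices to check that the square root is at most $c-2+\varepsilon$.

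* If $c\ge4$, it is at most $c/2\le c-2$.
* If $c=3$ and $g\ge7$, it equals $1$.
* If $c=3$ and $g=5$, it equals $2^{1/4}$, and $2^{1/4}<1.2<\sqrt5-1=1+\varepsilon$.

**Case 4: $c(G-v)\ge2$ for every $v$.** By induction, $\rho(G-v)\ge(n-1)+(1-2\varepsilon)$ for every $v$. Since $1-2\varepsilon>0$, Lemma 4 gives
$$\rho(G)\ge n+\frac n{n-1}(1-2\varepsilon)\ge n+1-2\varepsilon .$$

This proves (12), and with it Theorem 3 and both inequalities of Theorem 1. ∎

## 6. Sharpness

Fix an odd $g\ge3$ and an integer $c\ge0$. Take $c$ disjoint bad $g$-cycles. Join a new vertex $z$ to one vertex of each cycle, and attach $N$ leaves to $z$. The edges at $z$ may have any signs. The resulting graph $G_N$ is connected and has cyclomatic number $c$.

Give every vertex weight $t$. Applying (5) at $z$ gives
$$\varphi(G_N)=c\,\theta_g(t)+\operatorname{Arg}\Big(t+\frac Nt+\frac{c\,p_{g-1}}{L_g+2i}\Big).$$
The last fraction has nonnegative real part. So $t$ times the absolute value of the $\operatorname{Arg}$ term is at most
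$$\frac{t^2}{t^2+N}\cdot\frac{2c\,p_{g-1}}{L_g^2+4}.$$
The second factor is integrable on $(0,\infty)$. The first is at most $1$ and tends to $0$ as $N\to\infty$. By dominated convergence, (3) and (8),
$$\lim_{N\to\infty}\big(s^+(G_N)-|V(G_N)|\big)=-1+(1-\varepsilon_g)\,c .$$

Thus the bound of Theorem 3 is best possible for every $g$ and each $c\in\{0,1,2\}$. Three special cases give the remaining claims of the introduction.

* Take $g=5$, $c=2$ and all edges positive. Then $s^+-n\to5-2\sqrt5$.
* Take $g=7$, $c=2$ and all edges negative. The underlying unsigned graphs are triangle-free and satisfy $s^--n\to3-2\sec(\pi/7)$.
* Take $g=3$, any $c$, and all edges negative. Since $\varepsilon_3=1$, the underlying unsigned graphs satisfy $s^--n\to-1$. So the bound $s^-\ge n-1$ of [7] cannot be improved by any function of $m-n$ alone.

This completes the proof of Theorem 1. ∎
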